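\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{myexp}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Tame systems, threefold sums and the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We prove that every minimal tame system obeys a prime number theorem: ergodic averages of continuous functions along the primes converge uniformly. We also determine the polynomials along which the same holds. Among the monomials, these are exactly the odd powers. Both results come from a description of how small the singular set of a tame system has to be. A measure on a compact monothetic group which is homogeneous under translations vanishes on the singular set of every tame extension if and only if every compact set $A$ of positive measure meets the interior of $A+A-A$.
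\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $T$ of a compact metric space $X$ is \emph{tame} if every sequence of powers of $T$ has a pointwise convergent subsequence, and \emph{wild} otherwise. The notion goes back to K\"ohler \cite{Ko}, and Kerr and Li showed that it amounts to the absence of infinite independence sets \cite{KL}. All systems of zero sequence entropy, the \emph{null} systems, are tame. A minimal tame system is an almost one-to-one extension of a rotation on a compact group $\cZ$ \cite{Hu,KL,Gl}. It differs from this rotation only over its \emph{singular set}, the set of points of $\cZ$ with more than one preimage. Answering a question of Glasner, Fuhrmann, Glasner, J\"ager and Oertel proved that the singular set of a tame system has Haar measure zero \cite{FGJO}.

Does tameness force the singular set to be smaller than that? Fuhrmann, Kellendonk and Yassawi \cite{FKY} took up this question for Toeplitz shifts. They proved that a shift of finite Toeplitz rank is tame exactly when its singular set is countable. For substitutions of constant length, tameness even coincides with nullness \cite{GK}. Without a bound on the rank, cardinality is no guide: there is a tame Toeplitz shift with a Cantor set of discontinuity points \cite{FKY}, and there are wild ones with a single singular orbit \cite{FK,FKY}. Apart from a result on Cantor boundaries in the circle \cite{FGJO}, Haar measure zero has remained the only general restriction that we know of.

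One reason to want more comes from number theory. A system obeys a \emph{prime number theorem} if the averages of every continuous function along the primes converge at every point. Such theorems are known for particular classes, among them nilsystems \cite{GT,Ei}, many automatic systems \cite{Mu} and analytic skew products \cite{KLR}. Sarnak asked for a dynamical condition which implies a prime number theorem; see the discussion in \cite{FKL}. Unique ergodicity together with minimality is not such a condition \cite{Pa}. Neither is a Haar null singular set. Fr\k{a}czek, Kanigowski and Lema\'nczyk \cite{FKL} found regular Toeplitz shifts for which the theorem fails, and they recovered it under a quantitative bound on the number of holes. The obstacle is that the primes equidistribute in the group of units of the profinite integers $\Zh$, which is itself a Haar null set. So although tame systems are known to be M\"obius disjoint \cite{HWZ}, the existing theory does not control their averages along the primes $p_1<p_2<\dots$. We show that, for minimal systems, tameness is a condition of the kind Sarnak asked for.

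\begin{thm}\label{thm:PNT}
Let $(X,T)$ be a minimal tame system and $\Phi\in C(X)$. Then
\[
\frac1N\sum_{n=1}^N\Phi(T^{p_n}x)
\]
converges as $N\to\infty$, uniformly in $x\in X$.
\end{thm}

The limit is given in \eqref{eq:limit}. No bound on complexity and no rate of any kind is assumed. For polynomial times, the answer depends on the arithmetic of the polynomial.

\begin{thm}\label{thm:poly}
Let $P\in\Z[x]$ be non-constant. Let either $a_n=P(n)$ and $K=P(\Zh)$, or $a_n=P(p_n)$ and $K=P(\Zh^\times)$.
\begin{enumerate}
\item If both $K+K$ and $K-K$ have positive Haar measure in $\Zh$, then the averages $\frac1N\sum_{n\le N}\Phi(T^{a_n}x)$ converge uniformly for every minimal tame system $(X,T)$ and every $\Phi\in C(X)$.
\item Otherwise, there is a tame binary Toeplitz shift containing a point $y$ for which $\frac1N\sum_{n\le N}y_{a_n}$ diverges.
\end{enumerate}
For $a_n=n^k$ and for $a_n=p_n^k$, case (1) occurs if and only if $k$ is odd.
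\end{thm}

Thus averages along the cubes converge in all minimal tame systems, while averages along the squares need not. Divergence along the squares was known for other strictly ergodic systems \cite{Pa} and for regular Toeplitz shifts \cite{FKL}.

The sumsets in Theorem~\ref{thm:poly} reflect a general fact: whether a set can be singular for a tame system depends on its additive structure. In one direction, we prove

\begin{thm}\label{thm:sets}
Let $(\cZ,+g)$ be a minimal rotation and let $D\subseteq\cZ$ be a non-empty compact set which does not meet the interior of $D+D-D$. Then $D+\Z g$ is the singular set of a tame extension of $(\cZ,+g)$. If $\cZ$ is an odometer, then $D$ is the set of discontinuity points of a null binary Toeplitz shift over $\cZ$.
\end{thm}

This turns the existence result of \cite{FKY} into a general construction on every infinite monothetic group. The condition is also necessary as soon as the set looks the same everywhere. Call a Borel probability measure $\nu$ on $\cZ$ \emph{homogeneous} if for all Borel sets $A,B$ of positive measure there is $s\in\cZ$ with $\nu(A\cap(B+s))>0$. This holds for every measure which is ergodic under a countable group of translations, a classical family in harmonic analysis \cite{BM}. We say that $\nu$ has the \emph{Steinhaus property} if every compact set $A$ with $\nu(A)>0$ meets the interior of $A+A-A$. The result behind Theorems~\ref{thm:PNT} and \ref{thm:poly} is

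\begin{thm}\label{thm:main}
Let $(\cZ,+g)$ be a minimal rotation and $\nu$ a homogeneous measure on $\cZ$. Then $\nu$ vanishes on the singular set of every tame extension of $(\cZ,+g)$ if and only if $\nu$ has the Steinhaus property.
\end{thm}

Haar measure is homogeneous, and it has the Steinhaus property by Steinhaus' theorem. This recovers the theorem of \cite{FGJO} for $\Z$-actions. The new cases are singular measures, such as the limit distributions of the primes and of the cubes. There is also a version for sets, which gives the following example. The $q$-adic integers with digits $0$ and $1$ lie in the singular set of some tame extension of $\Z_q$ if and only if $q\ge5$.

Without homogeneity, the converse of Theorem~\ref{thm:sets} fails (Remark~\ref{rem:sphere}), and we do not have an exact criterion. We do have a second obstruction, which needs no homogeneity and in which the exponent $2$ is optimal.

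\begin{thm}\label{thm:fourier}
The singular set of a tame extension of $(\cZ,+g)$ does not contain the support of a probability measure whose Fourier coefficients are $s$-summable for every $s>2$.
\end{thm}

Section~\ref{sec:wild} contains the criteria for wildness, which give one half of Theorem~\ref{thm:main} as well as Theorem~\ref{thm:fourier}. In Section~\ref{sec:tame} we construct tame extensions and prove Theorem~\ref{thm:sets} and the other half of Theorem~\ref{thm:main}. The convergence results are proved in Section~\ref{sec:averages}, and the divergent examples are built in Section~\ref{sec:div}.

\subsection{Basic notions and notation}
A \emph{system} $(X,T)$ is a homeomorphism of a compact metric space. A set $J\subseteq\Z$ is an \emph{independence set} for $V_0,V_1\subseteq X$ if for each finite $I\subseteq J$ and each $u\in\{0,1\}^I$ some $x\in X$ satisfies $T^ix\in V_{u_i}$ for all $i\in I$. We use tameness in the following form \cite[Proposition~6.4]{KL}: \emph{a system is tame if and only if no pair of disjoint closed sets has an infinite independence set.} In particular, factors of tame systems are tame.

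Throughout, $\cZ$ is a compact metrisable abelian group, $g\in\cZ$ generates a dense subgroup, and $(\cZ,+g)$ is the corresponding \emph{minimal rotation}. We fix an invariant metric, write $|z|$ for the distance from $z$ to $0$ and $B(z,\eps)$ for open balls, and denote Haar probability measures by $m$. The rotation is an \emph{odometer} if $\cZ$ is infinite and totally disconnected.

A factor map $\pi\colon(X,T)\to(\cZ,+g)$ is \emph{almost one-to-one} if the points $x$ with $\pi^{-1}(\pi(x))=\{x\}$ are dense in $X$. In this case $(X,T)$ is minimal and $(\cZ,+g)$ is its maximal equicontinuous factor. The \emph{singular set} $\{z:|\pi^{-1}(z)|>1\}$ is an $F_\sigma$ set. By a \emph{tame extension} of $(\cZ,+g)$ we mean a tame system together with such a map $\pi$. \emph{Every minimal tame system is a tame extension of a minimal rotation} \cite[Corollary~5.4]{Gl}.

A \emph{Toeplitz shift} over $\cZ$ is a shift on a finite alphabet with an almost one-to-one factor map onto an odometer $\cZ$. The Toeplitz shifts are exactly the orbit closures of non-periodic sequences in which each entry is repeated along some arithmetic progression \cite{Do}. A \emph{discontinuity point} is a point of $\cZ$ whose fibre contains two sequences with different entries at $0$.

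\section{Criteria for wildness of almost automorphic systems}\label{sec:wild}

We call a family $\cU$ of non-empty compact subsets of $\cZ$ \emph{local} if $A\cap O$ contains a member of $\cU$ whenever an open set $O$ meets $A\in\cU$. The following lemma isolates the construction of independence sets by nested sets which is used in \cite{FGJO}.

\begin{lem}\label{lem:split}
Let $\cU$ be a local family with the following property.
\begin{itemize}
\item[$(*)$] If $A_1,\dots,A_r\in\cU$ and $W_1,\dots,W_r$ are open sets with $A_i\subseteq\overline{W_i}$, then there is $t\in\cZ$ such that $A_i+t$ meets $W_i$ for every $i$.
\end{itemize}
Then no member of $\cU$ is contained in the singular set of a tame extension.
\end{lem}

\begin{proof}
Let $\pi\colon X\to\cZ$ be an almost one-to-one factor map whose singular set contains $A\in\cU$. For open $V\subseteq X$, the set $V^\sharp=\{z:\pi^{-1}(z)\subseteq V\}$ is open. As $\pi$ is almost one-to-one, $\pi(V)\subseteq\overline{V^\sharp}$. Hence the singular set is covered by the sets $\overline{V_0^\sharp}\cap\overline{V_1^\sharp}$, where $V_0,V_1$ run through the pairs of elements of a countable base of $X$ with disjoint closures. By Baire's theorem and locality, one of these sets contains some $A_\emptyset\in\cU$.

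We construct integers $t_n$ and sets $A_u\in\cU$, for $u\in\{0,1\}^n$, such that
\[
A_{uj}\subseteq A_u\cap(V_j^\sharp-t_ng)\qquad(u\in\{0,1\}^{n-1},\ j\in\{0,1\}).
\]
Given the sets of level $n-1$, apply $(*)$ to the $2^n$ pairs $(A_u,V_j^\sharp)$. The set of all $t$ satisfying its conclusion is open, so it contains an element $t_ng$. Locality now provides the sets $A_{uj}$.

If $u\in\{0,1\}^n$ and $\pi(x)\in A_u$, then $T^{t_i}x\in V_{u_i}$ for $i\le n$. So the $t_n$ are distinct and form an independence set for $\overline{V_0},\overline{V_1}$, and $(X,T)$ is wild.
\end{proof}

\subsection{Threefold sums}
To verify $(*)$, we deal with the sets $W_i$ one after the other. An identity $w=a+b-c$ with $a,b,c\in A$ says that the translation by $b-c$ moves one point of $A$ to a prescribed position $w$, while it keeps another point inside $A$. The first point takes care of one $W_i$, and the second leaves room for the others.

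\begin{prop}\label{prop:ternary}
Let $\cU$ be a local family such that
\begin{itemize}
\item[(H)] for all $A,B\in\cU$ there are $C\in\cU$ and $s\in\cZ$ with $C\subseteq A$ and $C+s\subseteq B$;
\item[(S)] each $A\in\cU$ meets the interior of $A+A-A$.
\end{itemize}
Then $\cU$ satisfies $(*)$.
\end{prop}

\begin{proof}
By repeated use of (H), there are $A\in\cU$ and $s_i\in\cZ$ with $A+s_i\subseteq A_i$. Replacing $W_i$ by $W_i-s_i$, we may assume that all $A_i$ equal $A$. We prove this case by induction on $r$. There is nothing to show for $r=0$.

Suppose that it holds for $r-1$ open sets. Then it holds with $|t|$ smaller than any given $\eps>0$. Indeed, we may replace $A$ by a member of $\cU$ inside $A\cap O$, where $O$ is an open ball of radius $\eps/2$ meeting $A$, and each $W_i$ by $W_i\cap O$.

Now let $A\subseteq\overline{W_i}$ for $i=1,\dots,r$. By (S), the interior of $A+A-A$ meets $\overline{W_r}$ and hence $W_r$. Pick $a,b,c\in A$ and $\eps>0$ such that
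\[
B(a+b-c,3\eps)\subseteq W_r.
\]
Both $A\cap B(c,\eps)$ and $A\cap B(b,\eps)$ contain members of $\cU$. So (H) gives $C\in\cU$ and $s\in\cZ$ with
\[
C\subseteq A\cap B(c,\eps),\qquad C+s\subseteq A\cap B(b,\eps).
\]
In particular, $|s-(b-c)|<2\eps$, and $C\subseteq\overline{W_i-s}$ for all $i$. By the induction hypothesis, there is $t'$ with $|t'|<\eps$ such that $C+t'$ meets $W_i-s$ for all $i<r$. Put $t=s+t'$. Then $A+t$ contains $C+t$, which meets $W_i$ for $i<r$. It also contains $a+t$, which lies in $W_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency of the Steinhaus property]
Let $\cU$ consist of the non-empty compact sets $A$ which equal the support of $\nu|_A$. Every Borel set of positive measure contains a member of $\cU$. It follows that $\cU$ is local and that homogeneity implies (H). The Steinhaus property gives (S). By Proposition~\ref{prop:ternary} and Lemma~\ref{lem:split}, the singular set of a tame extension contains no member of $\cU$, so it is $\nu$-null.
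\end{proof}

\subsection{Fourier coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Let $\hat\nu\in\ell^s$ for all $s>2$. The closures of the non-empty relatively open subsets of $\supp\nu$ form a local family. By Lemma~\ref{lem:split}, it suffices to verify $(*)$ for this family.

Call a function \emph{smooth} if it is continuous and non-negative and has summable Fourier coefficients. Convolving indicator functions of small balls, one obtains smooth functions with arbitrarily small support which are positive at any given point. Given $A_i$ and $W_i$ as in $(*)$, we can therefore choose probability measures $\nu_i=\psi_i\nu$ on $A_i$ with $\psi_i$ smooth. Then $\hat\nu_i\in\ell^s$ for all $s>2$. Moreover, $\nu_i$ is a weak$^*$ limit of probability measures which have smooth densities with respect to $m$ and are supported in $W_i$. For probability measures $\kappa_i$, consider the sum over characters
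\[
I(\kappa_1,\dots,\kappa_r)=\sum_{\chi_1\cdots\chi_r=1}\ \prod_{i=1}^r\hat\kappa_i(\chi_i)\overline{\hat\nu_i(\chi_i)}.
\]
Fix $j$ and suppose that $\hat\kappa_i\in\ell^s$ for all $i\ne j$ and all $s>2$. For $i\neq j$, the sequences $|\hat\kappa_i\hat\nu_i|$ lie in every $\ell^s$ with $s>1$. By Young's inequality, their convolution lies in $\ell^{3/2}$. Since $\hat\nu_j\in\ell^3$ and $|\hat\kappa_j|\le1$, the series is dominated by a convergent series which does not depend on $\kappa_j$. So $I$ is weak$^*$ continuous in $\kappa_j$.

We have $I(\nu_1,\dots,\nu_r)\ge1$, because all terms are non-negative and the trivial characters contribute $1$. By continuity, we can replace $\nu_1,\dots,\nu_r$, one at a time, by measures $\kappa_i=k_i\,m$ with $k_i$ smooth and supported in $W_i$, keeping $I\ne0$. In the end,
\[
0\ne I(\kappa_1,\dots,\kappa_r)=\int_\cZ\ \prod_{i=1}^r\Big(\int k_i(c+t)\,d\nu_i(c)\Big)\,dm(t).
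\]
Any $t$ at which the integrand is positive satisfies the conclusion of $(*)$.
\end{proof}

\begin{remark}\label{rem:sphere}
Code a minimal rotation of the torus $\R^d/\Z^d$, $d\ge2$, by a small Euclidean ball. The resulting shift is tame, since the translates of a ball form a class of finite Vapnik--Chervonenkis dimension. Its singular set contains the boundary sphere $D$, although $D\subseteq\inte(D+D-D)$. The Fourier coefficients of the surface measure of $D$ are $O(|\xi|^{-(d-1)/2})$, so they are $s$-summable for $s>2d/(d-1)$. Hence Theorem~\ref{thm:fourier} becomes false if $2$ is replaced by a larger number.
\end{remark}

\section{Tame extensions with a prescribed singular set}\label{sec:tame}

The systems of this section are semicocycle extensions in the sense of \cite{DD}; see also \cite{FK,FKY}. In \cite[Section~5]{FKY}, tameness is obtained from a particular set of discontinuities which barely overlaps with its translates. Here the set of discontinuities is given, and we obtain tameness by placing the support of the semicocycle outside its threefold sum.

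\subsection{Sparse semicocycles}\label{sec:sparse}
Let $D\subseteq\cZ$ be non-empty, compact and nowhere dense. In particular, $\cZ$ is infinite. Suppose that we have compact neighbourhoods $\cZ=U_0\supseteq U_1\supseteq\dots$ of $D$ with intersection $D$, and compact sets $W_k$, $k\ge1$, such that
\begin{equation}\label{eq:sep}
W_k\subseteq U_{k-1},\qquad W_k\cap(U_k+U_k-U_k)=\emptyset.
\end{equation}
Since $W_l\subseteq U_k$ for $l>k$, the sets $W_k$ are disjoint from each other and from $D$. For the same reason,
\begin{equation}\label{eq:same}
w\in W_k,\quad w'\in W_l,\quad w-w'\in D-D\qquad\Longrightarrow\qquad k=l.
\end{equation}
Let $f_k\colon\cZ\to[0,1]$ be continuous functions vanishing outside $W_k$, and put $f=\sum_kf_k$. Then $f$ vanishes on $D$ and is continuous on $\cZ\setminus D$. The set $\cZ_0=\cZ\setminus(D+\Z g)$ is residual. Define
\[
X_f=\overline{\big\{\big(z,(f(z+ng))_{n\in\Z}\big):z\in\cZ_0\big\}}\subseteq\cZ\times[0,1]^\Z.
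\]
We let $T$ act by $+g$ on the first coordinate and by the shift on the second, and we let $\pi$ be the first projection. Every $(z,y)\in X_f$ satisfies
\begin{equation}\label{eq:coord}
y_n=f(z+ng)\qquad\text{whenever }z+ng\notin D.
\end{equation}
So the fibres over $\cZ_0$ are singletons, and $\pi$ is an almost one-to-one factor map.

\begin{lem}\label{lem:tame}
Suppose that there are a countable set $Q\subseteq D$ and numbers $\eps_k\to0$ such that
\begin{itemize}
\item[(a)] if $c,c'\in D$ and $c-c'\in W_k-W_k$, then $|c-c'|\le\eps_k$ or $c,c'\in Q$;
\item[(b)] $\pi^{-1}(z)$ is countable for each $z\in Q$.
\end{itemize}
Then $(X_f,T)$ is tame.
\end{lem}

\begin{proof}
The set $Y=\pi^{-1}(Q+\Z g)$ is countable by (b). We first claim that for $(z,y)\in X_f\setminus Y$, there is at most one $n$ with $z+ng\in D$ and $y_n>0$. Suppose that $n\ne n'$ are two such integers, and write $c=z+ng$ and $c'=z+n'g$. Approximate $(z,y)$ by points over $z_i\in\cZ_0$. For large $i$, both $z_i+ng$ and $z_i+n'g$ lie in $\bigcup_kW_k$. Their difference is $c-c'$, so by \eqref{eq:same} they lie in the same $W_{k_i}$. As $z_i+ng\to c\in D$, we have $k_i\to\infty$. Since $c\ne c'$, (a) gives $c\in Q$, contrary to $(z,y)\notin Y$.

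Now let $(t_n)$ be a sequence of distinct integers. We find a subsequence along which $y_{t_n}$ converges for all $(z,y)\in X_f$. We may assume that $\tau_n=t_ng-h\to0$ for some $h\in\cZ$. If $(z,y)\notin Y$, then the claim and \eqref{eq:coord} give
\[
y_{t_n}=f(z+h+\tau_n)\qquad\text{for all large }n.
\]
This converges if $z+h\notin D$. As $Y$ is countable, it remains to find a subsequence along which $f(c+\tau_n)$ converges for all $c\in D$.

Let $B_n=\{c\in D\setminus Q:f(c+\tau_n)>0\}$. If $B_n\neq\emptyset$, then \eqref{eq:same} shows that $B_n+\tau_n$ lies in a single set $W_{k(n)}$, and by (a) the diameter of $B_n$ is at most $\eps_{k(n)}$. Since $\tau_n\to0$, we have $k(n)\to\infty$ along such $n$. After passing to a subsequence, the $B_n$ are therefore all empty or shrink to a point. Hence $f(c+\tau_n)$ is eventually zero for all but countably many $c\in D$. A diagonal argument deals with the remaining $c$.

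Applying this to $(t_n+j)$ for every $j\in\Z$ and diagonalising once more, we obtain a subsequence along which $T^{t_n}$ converges pointwise. So $\{t_n\}$ is not an independence set for a pair of disjoint closed sets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sets}}
Let $D\cap\inte(D+D-D)=\emptyset$. Then $D$ is nowhere dense. So is $D+D$: if an open set $O\subseteq D+D$ contained $a+b$ with $a,b\in D$, then $a$ would lie in the open subset $O-b$ of $D+D-D$. Further, $\cZ=2\cZ\cup(g+2\cZ)$, so $2\cZ$ is an open subgroup and $w\mapsto2w$ is an open map. Thus $\{w:2w\in D+D\}$ is nowhere dense.

Choose points $d_k\in D$ such that both $(d_{2k})$ and $(d_{2k+1})$ accumulate at every point of $D$. Given $U_{k-1}$, the preceding observations allow us to pick $w_k\in\inte U_{k-1}$ with
\[
|w_k-d_k|<1/k,\qquad w_k\notin D+D-D,\qquad2w_k\notin D+D.
\]
By compactness, there are a compact neighbourhood $W_k$ of $w_k$ of diameter at most $1/k$ and a compact neighbourhood $U_k\subseteq U_{k-1}$ of $D$, contained in the $1/k$-neighbourhood of $D$, such that \eqref{eq:sep} holds and
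\begin{equation}\label{eq:diag}
(W_k+W_k)\cap(U_k+U_k)=\emptyset.
\end{equation}
For even $k$ choose $f_k$ with $f_k(w_k)=1$, and for odd $k$ put $f_k=0$. Lemma~\ref{lem:tame} applies with $Q=\emptyset$ and $\eps_k=1/k$, so $X_f$ is tame. Each point of $D$ is a limit of points of $\cZ_0$ with $f>1/2$ and also of points of $\cZ_0$ with $f=0$. So $y_0$ is non-constant on the fibre over each point of $D$, and the singular set is $D+\Z g$.

Now let $\cZ$ be an odometer. We take $W_k=w_k+H_k$ for a decreasing sequence of open subgroups $H_k$, and $f=1_W$ with $W=\bigcup_{k\text{ even}}W_k$.

\emph{The projection of $X_f$ to $\{0,1\}^\Z$ is injective.} Suppose that $(z,y)$ and $(z+h,y)$ both lie in $X_f$. By minimality, adding $h$ to the first coordinate maps $X_f$ onto itself. So translation by $h$ preserves $D$, which is the set over which $y_0$ takes both values, and $W$, which is the set over which $y_0$ only takes the value $1$. Thus $h\in D-D$, and \eqref{eq:same} gives $w_k+h\in W_k$ for all even $k$. Hence $h=0$. So $X_f$ is conjugate to a binary Toeplitz shift over $\cZ$ whose set of discontinuity points is $D$.

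\emph{This shift is null.} Say that the points of $W_k$ have \emph{index} $k$. Consider a $2\times2$ matrix $(c_i+z_j)$ with all entries in $W$. The least index among its entries occurs twice in some row or in some column. Indeed, the two diagonals have the same sum. So the least index cannot occur exactly once, by \eqref{eq:sep}, and it cannot occur exactly on a diagonal, by \eqref{eq:diag}.

Take three points of $\cZ$. Since the $H_k$ are nested, we can label them $c_1,c_2,c_3$ in such a way that each $H_k$ containing $c_1-c_3$ also contains $c_1-c_2$. Call $z$ \emph{marked} for this triple if $c_1+z\in W$, $c_2+z\notin W$ and $c_3+z\in W$. In this case $c_1+z$ and $c_3+z$ have different indices, for otherwise the same coset $W_k$ would contain $c_2+z$. Let $k(z)$ be the smaller of the two indices. If $z$ and $z'$ are marked, the observation on matrices shows that $k(z)=k(z')$ and $z-z'\in H_{k(z)}$. We call this common number the index of the triple.

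Suppose that the translates of $W$ realise all $2^6$ patterns on six points. Split these points into two triples, with indices $k\le l$, and label the first triple $c_1,c_2,c_3$ as above. Choose $z$ which is marked for both triples. Choose $z'$ which is marked for the second triple and satisfies $c_1+z',c_3+z'\notin W$. Then $z-z'\in H_l\subseteq H_k$. One of $c_1+z$ and $c_3+z$ lies in $W_k\subseteq W$, and hence so does one of $c_1+z'$ and $c_3+z'$. This is a contradiction.

Every finite pattern of the shift occurs in a point over $\cZ_0$. So the cylinders $[0]$ and $[1]$ have no independence set of size six. By the Sauer--Shelah lemma, the number of patterns on any $n$ positions is $O(n^5)$. Hence all sequence entropies vanish.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity of the Steinhaus property]
Suppose that a compact set $A$ with $\nu(A)>0$ misses the interior of $A+A-A$. By Theorem~\ref{thm:sets}, it lies in the singular set of a tame extension.
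\end{proof}

\begin{myexp}
Let $D\subseteq\Z_q$ consist of the $q$-adic integers with digits in a given non-empty set. The cylinders $u+q^kD$ of $D$ form a local family satisfying (H). Multiplication by $q^k$ is an open map, so they satisfy (S) if $D$ meets the interior of $D+D-D$. By Proposition~\ref{prop:ternary} and Theorem~\ref{thm:sets}, exactly one of the following holds: $D$ is the set of discontinuity points of a null Toeplitz shift over $\Z_q$, or every almost one-to-one extension of $\Z_q$ which is singular over $D$ is wild. For the digits $0$ and $1$, the set $D+D-D$ consists of the sums $\sum_ie_iq^i$ with $e_i\in\{-1,0,1,2\}$. It is all of $\Z_q$ for $q\le4$ and Haar null for $q\ge5$.
\end{myexp}

\begin{myexp}
Let $D\subseteq\Z_2$ consist of the numbers whose digits at the positions $k^2$ and $k^2+1$ vanish for all $k\ge2$. The elements of $D+D-D$ never show the digits $0$ and $1$, in this order, at the positions $k^2$ and $k^2+1$. So $D+D-D$ is nowhere dense, and $D$ is the set of discontinuity points of a null Toeplitz shift. This set has full Hausdorff dimension, whereas the set with digits $0,1$ in $\Z_4$, which forces wildness, has dimension $1/2$.
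\end{myexp}

\section{Averages along primes and polynomials}\label{sec:averages}

We fix $P$ of degree $d\ge1$ and one of the two sequences $(a_n)$ of Theorem~\ref{thm:poly}. Put $\Omega_p=\Z_p$ if $a_n=P(n)$, and $\Omega_p=\Z_p^\times$ if $a_n=P(p_n)$. Let $\lambda_p$ be the Haar probability measure of $\Omega_p$, and set
\[
K_p=P(\Omega_p),\qquad\nu_p=P_*\lambda_p,\qquad\nu=\bigotimes_p\nu_p.
\]
Then $K=\prod_pK_p$ is the support of $\nu$. The sequence $(a_n)$ is equidistributed in $\Zh=\prod_p\Z_p$ with respect to $\nu$. For $a_n=P(p_n)$, this is the prime number theorem in arithmetic progressions. Away from the finitely many zeros of $P'$, the map $P$ is locally a similarity of $\Z_p$. Hence $\nu_p$ is absolutely continuous and $K_p$ has non-empty interior.

\subsection{Product measures}
The Steinhaus property of a product measure can be checked factor by factor. For an earlier result on sums of sets of positive measure with respect to singular product measures, see \cite{BW}. The square-summability condition below is the one familiar from Kakutani's theorem.

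\begin{lem}\label{lem:product}
Let $G=\prod_{i\ge1}G_i$ be a product of compact metrisable abelian groups, and let $\mu=\bigotimes_i\mu_i$ with absolutely continuous probability measures $\mu_i$. Let $\sum_i\delta_i<\infty$. Suppose that for all large $i$ and all $w\in G_i$, there is a probability measure on $\{(a,b,c)\in G_i^3:a+b-c=w\}$ each of whose three marginals has a density $\psi$ with respect to $\mu_i$ satisfying $\int(\psi-1)^2d\mu_i\le\delta_i$. Then $\mu$ is homogeneous and has the Steinhaus property.
\end{lem}

\begin{proof}
Write $G=G'\times G''$ and $\mu=\mu'\times\mu''$, where $G'$ is the product of the first $M$ factors. For a Borel set $A\subseteq G$, let $A^\flat$ be the set of $u\in G'$ whose section $A_u\subseteq G''$ has $\mu''(A_u)>9/10$. If $\mu(A)>0$, the martingale convergence theorem gives $\mu'(A^\flat)>0$ for all large $M$. Then $m(A^\flat)>0$ as well.

Let $\mu(A),\mu(B)>0$ and let $M$ be large. We have
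\[
\int_{G'}\mu'\big(A^\flat\cap(B^\flat+s)\big)\,dm(s)=\mu'(A^\flat)\,m(B^\flat)>0.
\]
If the integrand is positive at $s$, then $\mu(A\cap(B+(s,0)))>0$. So $\mu$ is homogeneous.

Now let $M$ also be so large that the hypothesis holds for $i>M$ and that $\prod_{i>M}(1+\delta_i)\le1+1/100$. Given $w\in G''$, the product of the measures from the hypothesis is a probability measure on the solutions of $a+b-c=w$ in $G''$. Let $\kappa$ be one of its marginals. On any finite set of coordinates, the density of $\kappa$ with respect to $\mu''$ is at $L^2$-distance at most $1/10$ from $1$. So $|\kappa(E)-\mu''(E)|\le1/10$ holds for all sets $E$ depending on finitely many coordinates, and hence for all Borel sets. If $u_1,u_2,u_3\in A^\flat$, a random solution therefore lies in $A_{u_1}\times A_{u_2}\times A_{u_3}$ with probability at least $2/5$. As $w$ was arbitrary,
\[
A+A-A\supseteq(A^\flat+A^\flat-A^\flat)\times G''.
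\]
By Steinhaus' theorem, $A^\flat-A^\flat$ is a neighbourhood of $0$ in $G'$. So the interior of $A+A-A$ contains $A^\flat\times G''$, which meets $A$.
\end{proof}

\subsection{Good and bad primes}
In this subsection, implied constants depend only on $P$. We only consider primes $p>2d^2$ which do not divide the leading coefficient of $P$. Let $R\in\{\F_p,\F_p^\times\}$ be the reduction of $\Omega_p$, and write $e_p(u)=e^{2\pi iu/p}$. We use two classical estimates. The first is Weil's bound \cite{We}, which gives
\begin{equation}\label{eq:weil}
\sum_{x\in R}e_p(\xi P(x))=O(\sqrt p)\qquad(\xi\in\F_p^\times).
\end{equation}
The second states that an absolutely irreducible affine plane curve over $\F_p$ of degree at most $d$ has $p+O(\sqrt p)$ rational points \cite{LW}.

Call $x\in R$ \emph{critical} if $P'(x)=0$. There are fewer than $d$ critical points. By Hensel's lemma, $P$ maps each non-critical residue class in $\Z_p$ isometrically onto a residue class. We call $p$ \emph{good} if, for each $u\in\F_p$ and each choice of sign, the equation
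\begin{equation}\label{eq:curve}
P(x)\pm P(y)=u
\end{equation}
has a solution in $R^2$ with $x$ and $y$ not both critical. Otherwise $p$ is \emph{bad}.

\begin{lem}\label{lem:bad}
Both $K+K$ and $K-K$ have positive Haar measure if and only if $\sum_{p\text{ bad}}1/p<\infty$. If this sum diverges, then $\nu(K\cap(K+j))=0$ for all integers $j\ne0$.
\end{lem}

\begin{proof}
We have $m(K\pm K)=\prod_pm(K_p\pm K_p)$, and all factors are positive, including those at the finitely many primes which we have excluded. If \eqref{eq:curve} has a solution which is not doubly critical, then $K_p\pm K_p$ contains the whole residue class $u$. So both factors equal $1$ at a good prime.

If there is no such solution, then $K_p\pm K_p$ meets the class $u$ in at most $d^2$ classes modulo $p^2$, because $P$ is constant modulo $p^2$ on each critical class. So at a bad prime, one of the two factors is at most $1-1/(2p)$.

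Finally, let $r(u)$ be the number of solutions of \eqref{eq:curve} in $R^2$. By Parseval's identity and \eqref{eq:weil}, $\sum_u(r(u)-|R|^2/p)^2=O(p^2)$. Thus $r(u)>d^2$ for all but $O(1)$ residues $u$, and both factors are always at least $1-O(1/p)$. These three estimates prove the first statement.

If $P(R)=\F_p$, then $r(u)\ge p>d^2$ for all $u$, and $p$ is good. So for a bad prime $p\nmid j$, there is $v_p\in P(R)$ with $v_p-j\notin P(R)$. The events $\{c\in\Zh:c\equiv v_p\bmod p\}$ are independent under $\nu$, have probability at least $1/p$, and are disjoint from $K+j$. If $\sum_{p\text{ bad}}1/p=\infty$, then almost surely one of them occurs.
\end{proof}

The uniform distribution on the solutions of $P(x_1)+P(x_2)-P(x_3)=w$ gives an error $\delta_p$ of order $1/p$ in Lemma~\ref{lem:product}, which is not summable. At good primes, one round of rescaling, as in Sinkhorn's algorithm, improves this to $1/p^2$.

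\begin{lem}\label{lem:coupling}
For all large $p$ and all $w\in\Z_p$, there is a probability measure on
\[
\{(x_1,x_2,x_3)\in\Omega_p^3:P(x_1)+P(x_2)-P(x_3)=w\}
\]
each of whose marginals has a density $\psi$ with respect to $\lambda_p$ satisfying $\|\psi-1\|_2=O(p^{-1/2})$. If $p$ is good, this can be improved to $O(p^{-1})$.
\end{lem}

\begin{proof}
We first work modulo $p$. Means $\E$ and norms refer to the uniform probability on $R$. Put $P_1=P_2=P$ and $P_3=-P$, and let $\Sigma\subseteq R^3$ be the set of solutions of $\sum_iP_i(x_i)=w$ modulo $p$. For real functions $h_i$ on $R$, let
\[
\Lambda(h_1,h_2,h_3)=\frac p{|R|^3}\sum_{x\in\Sigma}h_1(x_1)h_2(x_2)h_3(x_3)=\sum_{\xi\in\F_p}e_p(-\xi w)\prod_{i=1}^3\tilde h_i(\xi),
\]
where $\tilde h_i(\xi)=\E_x\,h_i(x)e_p(\xi P_i(x))$. As $P$ is at most $d$-to-one, Parseval's identity gives $\sum_\xi|\tilde h_i(\xi)|^2\le2d\|h_i\|_2^2$. Together with \eqref{eq:weil} and the Cauchy--Schwarz inequality, this yields
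\begin{align}
\Lambda(h_1,h_2,1)&=\E h_1\,\E h_2+O(p^{-1/2}\|h_1\|_2\|h_2\|_2),\label{eq:two}\\
\Lambda(h_1,h_2,h_3)&=O(\|h_1\|_1\|h_2\|_2\|h_3\|_2),\label{eq:three}
\end{align}
and likewise with the arguments permuted.

Define $\varphi_1$ by $\Lambda(h,1,1)=\E(h\varphi_1)$, and define $\varphi_2,\varphi_3$ similarly. By \eqref{eq:two}, $\|\varphi_i-1\|_2=O(p^{-1/2})$. For bad $p$, we give each point of $\Sigma$ the mass $p|R|^{-3}$. The marginal densities are then the $\varphi_i$.

Let $p$ be good. Each value of $\varphi_i$ is $p|R|^{-2}$ times the number of solutions in $R^2$ of an equation \eqref{eq:curve}. The curve defined by this equation has a non-singular $\F_p$-point. The unique absolutely irreducible component through that point is fixed by the Frobenius map, so it is defined over $\F_p$ and has $p+O(\sqrt p)$ rational points. At most $2d$ of them have a zero coordinate. Hence $\varphi_i\ge1/2$ for large $p$. Write
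\[
\omega_i=1/\varphi_i=b_i+\eta_i,\qquad b_i=\E\omega_i.
\]
Then $0<\omega_i\le2$, $b_i=1+O(p^{-1/2})$, $\E\eta_i=0$ and $\|\eta_i\|_2=O(p^{-1/2})$. We give $x\in\Sigma$ the mass $p|R|^{-3}\omega_1(x_1)\omega_2(x_2)\omega_3(x_3)$. For every $h$,
\begin{align*}
\Lambda(h\omega_1,\omega_2,\omega_3)&=b_2b_3\Lambda(h\omega_1,1,1)+b_3\Lambda(h\omega_1,\eta_2,1)+b_2\Lambda(h\omega_1,1,\eta_3)\\
&\qquad+\Lambda(h\omega_1,\eta_2,\eta_3)\\
&=b_2b_3\,\E h+O(p^{-1}\|h\|_2),
\end{align*}
by the definition of $\omega_1$, \eqref{eq:two} and \eqref{eq:three}. So the first marginal density is within $O(p^{-1})$, in $L^2$, of a constant close to $1$. By symmetry, so are the other two.

In both cases, we now discard the points of $\Sigma$ with at least two critical coordinates. There are $O(1)$ of them, each of mass $O(p^{-2})$, so the marginal densities change by $O(p^{-1})$. After normalisation, we have a probability measure on $\Sigma$ whose marginals satisfy the required bounds.

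It remains to lift this measure. Take a remaining point of $\Sigma$ in which, say, the last two coordinates are non-critical. Lift the first two coordinates to their residue classes in $\Z_p$, uniformly and independently. By Hensel's lemma, there is a unique lift of the third coordinate which solves the equation in $\Z_p$. For a fixed lift of the first coordinate, the third depends on the second through an isometric bijection of residue classes. So it is also uniformly distributed, and lifting does not change the marginal densities.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:poly}(1)]
Let $\pi\colon(X,T)\to(\cZ,+g)$ be the almost one-to-one factor map, and let $S$ be its singular set. We first determine the limit distribution of $(a_ng)$.

Evaluation at $g$ identifies the dual of $\cZ$ with a countable subgroup $E$ of $\R/\Z$. Since $\Q/\Z$ is divisible, $E+\Q/\Z=\Q/\Z\oplus E'$ for a torsion-free group $E'$. Let $\mathcal Y$ be the dual of $E'$. By duality, there are a continuous surjective homomorphism $\theta\colon\Zh\times\mathcal Y\to\cZ$ and an element $g^*=(1,g')$ with $\theta(g^*)=g$, such that each character which is non-trivial on $\mathcal Y$ takes a value $e^{2\pi i\alpha}$ with irrational $\alpha$ at $g^*$. For irrational $\alpha$, the sequence $(\alpha a_n)$ is equidistributed modulo $1$. This is Weyl's theorem for $a_n=P(n)$, and a theorem of Vinogradov and Rhin \cite{Rh} for $a_n=P(p_n)$. Hence $(a_ng^*)$ is equidistributed with respect to $\nu\times m$, and $(a_ng)$ is equidistributed with respect to
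\[
\mu=\theta_*(\nu\times m).
\]

We apply Lemma~\ref{lem:product} to $\nu\times m$, with $\mathcal Y$ as the first factor and the groups $\Z_p$ as the others. Push the measures of Lemma~\ref{lem:coupling} forward by $P$ in each coordinate. This replaces the marginal densities by conditional expectations, so it does not increase their $L^2$-distance from $1$. We may thus take $\delta_p=O(p^{-2})$ for good $p$ and $\delta_p=O(p^{-1})$ for bad $p$. These numbers are summable by Lemma~\ref{lem:bad}. So $\nu\times m$ is homogeneous and has the Steinhaus property. Both properties pass to $\mu$ by taking preimages, since $\theta$ is an open homomorphism. Theorem~\ref{thm:main}, applied to the factor maps $\pi-z$, gives
\begin{equation}\label{eq:null}
\mu(S-z)=0\qquad\text{for every }z\in\cZ.
\end{equation}

Let $\Phi\in C(X)$ be real-valued. Denote its maximum and minimum on $\pi^{-1}(z)$ by $\Phi^+(z)$ and $\Phi^-(z)$. These functions are upper and lower semicontinuous, respectively, and they agree outside $S$. By \eqref{eq:null},
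\begin{equation}\label{eq:limit}
L(x):=\int\Phi^+(\pi(x)+u)\,d\mu(u)=\int\Phi^-(\pi(x)+u)\,d\mu(u).
\end{equation}
In particular, $L$ is continuous. Let $x_j\to x$ and $N_j\to\infty$. The empirical measures of the points $\pi(x_j)+a_ng$, $n\le N_j$, converge to the translate of $\mu$ by $\pi(x)$. We have
\[
\Phi^-(\pi(x_j)+a_ng)\le\Phi(T^{a_n}x_j)\le\Phi^+(\pi(x_j)+a_ng),
\]
so semicontinuity gives $\frac1{N_j}\sum_{n\le N_j}\Phi(T^{a_n}x_j)\to L(x)$. As $X$ is compact, the averages converge to $L$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PNT} and of the last statement of Theorem~\ref{thm:poly}]
Let $P(x)=x^k$. Suppose that $k$ is odd, so that the sign in \eqref{eq:curve} plays no role. For $u=0$, the equation $x^k+y^k=u$ has the solution $(1,-1)$. For $u\ne0$, it defines an absolutely irreducible curve, which has a point with $xy\ne0$ when $p$ is large. So all large primes are good, and case (1) occurs by Lemma~\ref{lem:bad}. For $k=1$, this gives Theorem~\ref{thm:PNT}.

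Suppose that $k$ is even and $p\equiv3\bmod4$. Then the only solution of $x^k+y^k=0$ in $\F_p^2$ is $(0,0)$, which is doubly critical. So all large primes $p\equiv3\bmod4$ are bad, and their reciprocals have a divergent sum.
\end{proof}

\section{Tame Toeplitz shifts with divergent averages}\label{sec:div}

We prove Theorem~\ref{thm:poly}(2), keeping the notation of Section~\ref{sec:averages}. Suppose that $K+K$ or $K-K$ is Haar null. Then $K$ is Haar null, and $\sum_{p\text{ bad}}1/p=\infty$ by Lemma~\ref{lem:bad}. A linear polynomial has no large bad primes, so $d\ge2$. We use the construction of Section~\ref{sec:sparse} over the odometer $(\Zh,+1)$.

\subsection{The set of discontinuities}
\begin{lem}\label{lem:A}
There are $s\in\Zh$ and a compact set $A\subseteq K$ with $\nu(A)>0$ such that
\begin{enumerate}
\item $A\cap\Z=\emptyset$ and $(A-A)\cap\Z=\{0\}$;
\item $s+\Z$ is disjoint from $E+E-E$, where $E=A\cup\Z$.
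\end{enumerate}
\end{lem}

\begin{proof}
By Fubini's theorem, Haar almost every $s$ has the following properties. First, $s+\Z$ is disjoint from $K\cup(-K)\cup\Z$. Second, for $\nu$-almost every $a$ and all $t\in s+\Z$,
\[
t-a\notin K,\qquad a-t\notin K,\qquad
\begin{cases}t+a\notin K+K&\text{if }m(K+K)=0,\\ t-a\notin K-K&\text{if }m(K-K)=0.\end{cases}
\]
Fix such an $s$. Since $\nu$ has no atoms, and by Lemma~\ref{lem:bad}, $\nu$-almost every $a$ also lies outside $\Z$ and outside $K+j$ for all integers $j\ne0$. Let $A\subseteq K$ be a compact set of positive measure consisting of points with all these properties. Then (1) holds. Moreover, $s+\Z$ is disjoint from each of $\Z$, $A$, $-A$, $A+A$, $A-A$ and $A+A-A$, and this gives (2).
\end{proof}

Let $O_k$ be the open $1/k$-neighbourhood of $A$. By equidistribution, the set $\{n:a_n\in O_k\}$ has lower density at least $\nu(A)$. So if $n_1<n_2<\dots$ grows fast enough, then
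\[
I=\bigcup_{k\ge1}\{n:n_{2k-1}<n\le n_{2k},\ a_n\in O_k\}
\]
has lower density $0$ and positive upper density. We take $n_1$ so large that $(a_n)$ is strictly monotone from $n_1$ on. Put
\[
F=\{a_n:n\in I\},\qquad D=A\cup F.
\]
In $\Zh$, the set $F$ accumulates only on $A$. So $D$ is compact. It is Haar null, hence nowhere dense, and $D\cap\Z=F$. In $\Z$, the gaps of $F$ tend to infinity because $d\ge2$. So each non-zero integer is a difference of two elements of $F$ in only finitely many ways.

\subsection{The semicocycle and its tameness}
Let $F_k$ consist of the first $k$ elements of $F$. Given $U_{k-1}$, choose $s_k$ in the dense set $s+\Z$ such that $|s_k|<1/k$ and $s_k+F_k\subseteq\inte U_{k-1}$. By Lemma~\ref{lem:A}, the set $s_k+F_k$ misses the compact set $D+D-D$, and the compact set $(A-D)\cup(D-A)$ contains no non-zero integer. We can therefore choose an integer $q_k>k+\max F_k-\min F_k$ such that $H_k=q_k\Zh$ has diameter at most $1/k$, the set
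\[
W_k=s_k+F_k+H_k
\]
lies in $U_{k-1}$ and misses $D+D-D$, and
\begin{equation}\label{eq:int}
(j+H_k)\cap\big((A-D)\cup(D-A)\big)=\emptyset\qquad\text{for }0\ne j\in F_k-F_k.
\end{equation}
Then choose a compact neighbourhood $U_k\subseteq U_{k-1}$ of $D$, within distance $1/k$ of $D$, such that \eqref{eq:sep} holds. Let $f$ be the indicator function of $\bigcup_{k\text{ even}}W_k$.

\begin{prop}
The system $(X_f,T)$ is tame.
\end{prop}

\begin{proof}
We verify the assumptions of Lemma~\ref{lem:tame} with $Q=F$ and $\eps_k=1/k$. Let $c,c'\in D$ and $c-c'\in j+H_k$ with $j\in F_k-F_k$. If $j=0$, then $|c-c'|\le1/k$. Otherwise $c,c'\in F$ by \eqref{eq:int}. This proves (a).

Since $F\subseteq\Z$, it suffices for (b) to show that $\pi^{-1}(0)$ is countable. By \eqref{eq:coord}, a point $(0,y)\in X_f$ is determined by $y|_F$. We show that if $y_t=y_{t'}=1$ for two distinct $t,t'\in F$, then $y=1$ on all of $F$.

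Approximate $(0,y)$ by points over $z_i\in\cZ_0$. By \eqref{eq:same}, for large $i$ the points $z_i+t$ and $z_i+t'$ lie in the same set $W_{k_i}$, where $k_i$ is even and tends to infinity. Choose $u_i,u_i'\in F_{k_i}$ with
\[
z_i+t\in s_{k_i}+u_i+H_{k_i},\qquad z_i+t'\in s_{k_i}+u_i'+H_{k_i}.
\]
Then $u_i-u_i'\equiv t-t'$ modulo $q_{k_i}$. By the choice of $q_k$, this is an equality once $k_i\ge|t-t'|$, where $|\cdot|$ now denotes the usual absolute value. There are thus only finitely many possibilities for $u_i$, and we may assume that $u_i=u$ is constant. Letting $i\to\infty$ gives $u=t$. So $z_i\in s_{k_i}+H_{k_i}$, and hence $z_i+F_{k_i}\subseteq W_{k_i}$. It follows that $y=1$ on $F$.
\end{proof}

\subsection{Divergence}
Pick $z_k\in\cZ_0\cap(s_k+H_k)$. Then $z_k\to0$ and $z_k+F_k\subseteq W_k$. Let $(0,y)$ and $(0,y')$ be accumulation points of the points of $X_f$ over $z_k$, taken along even and along odd $k$, respectively. Then $y=1$ on $F$ and $y'=0$ on $F$, while $y$ and $y'$ agree outside $F$ by \eqref{eq:coord}. Therefore
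\[
y_{a_n}-y'_{a_n}=1_I(n)\qquad(n>n_1).
\]
As $I$ has no density, the averages along $(a_n)$ diverge for at least one of $y$ and $y'$.

Finally, the projection of $X_f$ to $\{0,1\}^\Z$ is a factor of $X_f$, so it is tame and minimal. It is the orbit closure of $(f(z+n))_n$ for any $z\in\cZ_0$. Since $f$ is locally constant outside $D$, each entry of this sequence is repeated along an arithmetic progression. The sequence is not periodic, because averages along $(a_n)$ converge for periodic sequences. So the projection is a tame binary Toeplitz shift containing $y$ and $y'$. This completes the proof of Theorem~\ref{thm:poly}.\qed

\end{document}
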